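\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\done}{\hfill$\Box$\medskip}

\title{A short proof that a sequence with negative drift\\
is uniformly bounded in $L^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a random sequence that drifts downward above some level and whose
increments have bounded conditional $p$th moments, $p>2$. Pemantle and
Rosenthal proved that its positive part is bounded in $L^r$, uniformly in
time, for every $r<p-1$. We prove this with one Taylor expansion and one
telescoping sum, using no martingale inequality, stopping time or path
decomposition. The same argument gives a uniform tail bound of the optimal
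order $t^{1-p}$, and extends to all $p>1$.
\end{abstract}

\section{Introduction}

Let $\{X_n : n\ge 0\}$ be a real-valued process adapted to a filtration
$\{\F_n\}$. We are interested in how large $X_n$ can be at a fixed time,
given only two facts about single steps. The first is a downward drift above
a level $J$: for some $a>0$ and every $n$,
\begin{equation}
\E(X_{n+1}-X_n\mid\F_n)\le -a\quad\text{on }\{X_n>J\}. \tag{C1}
\end{equation}
The second limits the size of the steps: for some $V<\infty$ and every $n$,
\begin{equation}
\E(|X_{n+1}-X_n|^p\mid\F_n)\le V. \tag{C2}
\end{equation}
Pemantle and Rosenthal (1999) showed that if $p>2$ and $X_0\le J$, then
$\sup_n\E(X_n^+)^r<\infty$ for $0<r<p-1$. Their theorem has become a standard
way to prove stability of queueing systems that are not Markovian; see for
instance Gaitonde and Tardos (2020).

Their proof decomposes the path at its last visit to $(-\infty,J]$ and passes
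to a martingale. Burkholder's inequality then settles the case $r=1$, $p>4$.
The full range takes a hitting time estimate and a second decomposition, at
the first large jump. By contrast, when the increments have exponential
moments, Hajek (1982) obtains a uniform bound just by iterating a one-step
inequality for $\E e^{\eta X_n}$. Can the polynomial case be done in the same
way?

It can, provided the test function is bounded and changes at each step. Take
$J=0$ and let $h_t(x)=\min\{1,(x^+/t)^p\}$. We show that
\[
\E h_t(X_{n+1})\le \E h_{t+a/2}(X_n)+Kt^{-p}.
\]
Each step back in time raises the level $t$, so the errors are summable. Their
sum is of order $t^{1-p}$ and bounds $\P(X_n\ge t)$, which gives the theorem.

Several ingredients have precedents. Expanding a $p$th power to obtain a drift
inequality, as in Lemma~\ref{lem:step}, is a standard Lyapunov computation;
see e.g.\ Jarner and Roberts (2002). Sequences of test functions indexed by
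time were used for Markov chains by Tuominen and Tweedie (1994), and Douc,
Fort, Moulines and Soulier (2004) build such sequences from concave transforms
of a single Lyapunov function. Our $h_t$ are also concave transforms, of
$(x^+)^p$, but they are bounded and control the law of $X_n$ directly rather
than through return times.

The closest work is that of Kulik and Pavlyukevich (2021) on continuous-time
semimartingales. They too first prove a Lyapunov inequality for the $p$th
power and then deduce from it uniform bounds on the moments below the critical
order, obtaining passage time estimates along the way. In discrete time,
Ganguly and Chatterjee (2022) extend the theorem to state-dependent moment
bounds, by a proof that retains the last exit decomposition and Burkholder's
inequality. The contribution of this note is the truncation at a moving level,
which reduces the passage from one step to all times to the two inequalities
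(\ref{eq:shift}) and (\ref{eq:rec}) below.

Section~2 states the theorem, its two corollaries, and the tail bound behind
them. Section~3 shows that the tail bound cannot be improved; it is not needed
for the proofs. Section~4 reduces everything to an estimate for a single step,
and Section~5 proves that estimate.

\section{Main results}

From now on $a>0$, $V<\infty$, $J$ and $p>2$ are fixed, and we write
\[
b=a/2,\qquad w=V^{1/p}+b,\qquad
K=\sup_{y\ge0}\left\{\frac{p(p-1)}{2}\,w^2(y+w)^{p-2}-pb\,y^{p-1}\right\}.
\]
The expression in braces is continuous, is positive at $y=0$ and tends to
$-\infty$, so $0<K<\infty$.

\begin{thm}[Pemantle and Rosenthal]\label{th:main}
Assume {\rm(C1)}, {\rm(C2)} and $X_0\le J$, and let $0<r<p-1$. Then
$\E(X_n^+)^r<c$ for every $n$, where $c=c(p,a,V,J,r)$ is a finite constant.
\end{thm}

The original statement conditions on $\F_n$ in (C1) but only on
$X_0,\dots,X_n$ in (C2). That version is included. Indeed, by the tower
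property (C1) then also holds for the filtration generated by the process,
and we may take $\{\F_n\}$ to be this filtration.

A starting point above $J$ costs only an additive term.

\begin{cor}\label{cor:start}
If {\rm(C1)} and {\rm(C2)} hold and $X_0$ is arbitrary, then
\[
\E(X_n\mid\F_0)\le c(p,a,V,J,1)+(X_0-J)^+ .
\]
\end{cor}

\noindent{\bf Remark.} The proof gives the value
\begin{equation}\label{eq:c}
c=2^r\left((J^+)^r+b^r+\frac{p\,r\,K\,b^{r-p}}{(p-1)(p-1-r)}\right).
\end{equation}

Large downward steps may be discarded, as long as the drift survives without
them. Like Corollary~\ref{cor:start}, this is due to Pemantle and Rosenthal.

\begin{cor}\label{cor:cut}
Let $Z_n\le -a$ be adapted. Theorem~\ref{th:main} remains true if {\rm(C1)}
and {\rm(C2)} are assumed for $(X_{n+1}-X_n)\one_{\{X_{n+1}-X_n>Z_n\}}$ in
place of $X_{n+1}-X_n$.
\end{cor}

What we actually prove is the following stronger statement.

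\begin{thm}\label{th:tail}
Assume {\rm(C1)}, {\rm(C2)} and $X_0\le J$. Then for all $n\ge0$ and $t>0$,
\begin{equation}\label{eq:tail}
\P(X_n\ge J+t)\le K\sum_{k=0}^{n-1}(t+kb)^{-p}.
\end{equation}
\end{thm}

\section{A counterexample}

The right side of (\ref{eq:tail}) is $O(t^{1-p})$ as $t\to\infty$, uniformly
in $n$. To see that no better order is possible, we adapt to general $p$ an
example that Pemantle and Rosenthal give for $p=2$.

Choose a horizon $M$ and run the following chain on the nonnegative integers,
starting from $X_0=0$. From a positive state it moves down by one. If it is at
$0$ at time $M-j$, where $1\le j\le M$, it jumps to $2j$ with probability
$(2j)^{-p}$. In all other cases it stays at $0$. Conditions (C1) and (C2) hold
with $J=0$ and $a=V=1$.

If the first jump is made from time $M-j$, then $X_M=j+1$. Hence, with
$A=\prod_{i\ge1}(1-(2i)^{-p})>0$,
\[
\P(X_M=j+1)\ge A(2j)^{-p},\qquad 1\le j\le M .
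\]
For a positive integer $t\le M/2$, summing over $t<j\le 2t$ gives
$\P(X_M\ge t)\ge A4^{-p}t^{1-p}$. Moreover
$\E X_M^{p-1}\ge A2^{-p}\sum_{j=1}^M 1/j$, which is unbounded in $M$. So
Theorem~\ref{th:main} fails at $r=p-1$.

\section{Reduction to a one-step question}

Let $f(x)=(x^+)^p$. The next lemma says that, as measured by $f$, one random
step is no worse than a sure step down by $b$, up to an additive constant.

\begin{lem}\label{lem:step}
Let $X$ be measurable with respect to a $\sigma$-field $\G$, with
$X^+\in L^p$. Let $\xi$ be a random variable with $\E(|\xi|^p\mid\G)\le V$,
and with $\E(\xi\mid\G)\le -a$ on $\{X>0\}$. Then
\[
\E(f(X+\xi)\mid\G)\le f(X-b)+K .
\]
\end{lem}

The lemma is proved in Section~5. Here we deduce the results of Section~2
from it.

\medskip\noindent{\sc Proof of Theorem~\ref{th:tail}:}
Subtracting $J$ from the process, we may take $J=0$. For $t>0$ let
$h_t(x)=\min\{1,\,t^{-p}f(x)\}$. We claim that
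\begin{equation}\label{eq:shift}
h_t(x-b)\le h_{t+b}(x)\qquad\text{for all real }x.
\end{equation}
For $x\le b$ the left side is $0$, and for $x\ge t+b$ the right side is $1$.
In between, the claim is that $(x-b)/t\le x/(t+b)$, which rearranges to
$x\le t+b$.

Put $\xi_n=X_{n+1}-X_n$. Then $X_n^+\le\sum_{k<n}|\xi_k|\in L^p$, so
Lemma~\ref{lem:step} applies to $X_n$, $\xi_n$ and $\F_n$. Since
$h_t(X_{n+1})$ is at most $1$ and also at most $t^{-p}f(X_n+\xi_n)$, the lemma
and (\ref{eq:shift}) give
\begin{equation}\label{eq:rec}
\begin{aligned}
\E(h_t(X_{n+1})\mid\F_n)
&\le\min\{1,\ t^{-p}f(X_n-b)+Kt^{-p}\}\\
&\le h_t(X_n-b)+Kt^{-p}\ \le\ h_{t+b}(X_n)+Kt^{-p}.
\end{aligned}
\end{equation}
Take expectations, and use the result at the levels $t,t+b,t+2b,\dots$ in
turn to step back from time $n$ to time $0$. As $h_t\ge\one_{[t,\infty)}$, we
obtain
\[
\P(X_n\ge t)\le\E h_t(X_n)\le \E h_{t+nb}(X_0)+K\sum_{k=0}^{n-1}(t+kb)^{-p}.
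\]
The first term on the right vanishes because $X_0\le0$. \done

\noindent{\sc Proof of Theorem~\ref{th:main}:}
Comparing the sum in (\ref{eq:tail}) with an integral shows that for $t\ge b$,
\[
\P(X_n\ge J+t)<K\left(t^{-p}+\frac{t^{1-p}}{(p-1)b}\right)
\le\frac{pK}{(p-1)b}\,t^{1-p}.
\]
Therefore
\[
\E\big((X_n-J)^+\big)^r=\int_0^\infty rt^{r-1}\,\P(X_n\ge J+t)\,dt
< b^r+\frac{prK}{(p-1)b}\int_b^\infty t^{r-p}\,dt,
\]
and the last integral is finite because $r<p-1$. The inequality
$(X_n^+)^r\le 2^r\big[(J^+)^r+((X_n-J)^+)^r\big]$ now gives the theorem, with
the constant (\ref{eq:c}). \done

\noindent{\sc Proof of Corollaries~\ref{cor:start} and~\ref{cor:cut}:}
The process $X_n'=X_n-(X_0-J)^+$ has the same increments as $X_n$, starts at
or below $J$, and exceeds $J$ only when $X_n$ does. It therefore satisfies the
hypotheses of Theorem~\ref{th:main} under $\P(\,\cdot\mid B)$, for every
$B\in\F_0$ of positive probability. Hence
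$\E((X_n')^+\mid\F_0)\le c(p,a,V,J,1)$, and Corollary~\ref{cor:start} follows.

For Corollary~\ref{cor:cut}, take
$\xi_n=(X_{n+1}-X_n)\one_{\{X_{n+1}-X_n>Z_n\}}$ in the proof of
Theorem~\ref{th:tail}. Apart from the drift and moment conditions on $\xi_n$,
that proof uses only $X_{n+1}\le X_n+\xi_n$, which holds because $Z_n<0$.
\done

\section{The proof of Lemma~\ref{lem:step}}

Set $Y=(X-b)^+$ and $D=\xi+b$, so that $X+\xi\le Y+D$. The function $f$ is
nondecreasing and has the continuous second derivative $p(p-1)(x^+)^{p-2}$.
By Taylor's theorem,
\begin{equation}\label{eq:taylor}
f(X+\xi)\le f(Y+D)\le Y^p+pY^{p-1}D+\frac{p(p-1)}{2}(Y+|D|)^{p-2}D^2 .
\end{equation}
Every term is integrable, since $Y$ and $D$ are in $L^p$.

If $Y>0$ then $X>0$, and there $\E(D\mid\G)\le -a+b=-b$. Thus in all cases
\[
\E(Y^{p-1}D\mid\G)\le -bY^{p-1}.
\]
For the last term of (\ref{eq:taylor}), write $\|W\|=\E(|W|^p\mid\G)^{1/p}$.
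Minkowski's inequality gives $\|D\|\le w$ and $\|\,Y+|D|\,\|\le Y+w$. So by
H\"older's inequality with exponents $p/(p-2)$ and $p/2$,
\[
\E\big((Y+|D|)^{p-2}D^2\mid\G\big)\le (Y+w)^{p-2}w^2 .
\]
Conditioning (\ref{eq:taylor}) on $\G$ now yields
\[
\E(f(X+\xi)\mid\G)\le Y^p-pbY^{p-1}+\frac{p(p-1)}{2}\,w^2(Y+w)^{p-2}
\le Y^p+K,
\]
by the definition of $K$. Since $Y^p=f(X-b)$, this proves the lemma, and with
it all the results of Section~2. \done

\noindent{\bf Remark.} Section~4 needs only $p>1$. If $1<p\le2$, then
$|f'(y+u)-f'(y)|\le p|u|^{p-1}$, so (\ref{eq:taylor}) holds with $|D|^p$ as its
last term, and the lemma follows with $K=w^p$. With this value of $K$, all the
results of Section~2 hold for $1<p\le2$ as well.

\section*{References}
\begin{list}{}{\leftmargin 2em \itemindent -2em \itemsep 2pt}

\item R.~Douc, G.~Fort, E.~Moulines and P.~Soulier (2004). Practical drift
conditions for subgeometric rates of convergence. \emph{Ann. Appl. Probab.}
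{\bf 14}, 1353--1377.

\item J.~Gaitonde and \'E.~Tardos (2020). Stability and learning in strategic
queuing systems. \emph{Proc. 21st ACM Conference on Economics and
Computation}.

\item A.~Ganguly and D.~Chatterjee (2022). Moment stability of stochastic
processes with applications to control systems. arXiv:2206.00200.

\item B.~Hajek (1982). Hitting-time and occupation-time bounds implied by
drift analysis with applications. \emph{Adv. Appl. Probab.} {\bf 14},
502--525.

\item S.~F.~Jarner and G.~O.~Roberts (2002). Polynomial convergence rates of
Markov chains. \emph{Ann. Appl. Probab.} {\bf 12}, 224--247.

\item A.~Kulik and I.~Pavlyukevich (2021). Moment bounds for dissipative
semimartingales with heavy jumps. \emph{Stochastic Process. Appl.} {\bf 141}.
arXiv:2004.12449.

\item R.~Pemantle and J.~S.~Rosenthal (1999). Moment conditions for a sequence
with negative drift to be uniformly bounded in $L^r$. \emph{Stochastic
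Process. Appl.} {\bf 82}, 143--155. arXiv:math/0404093.

\item P.~Tuominen and R.~L.~Tweedie (1994). Subgeometric rates of convergence
of $f$-ergodic Markov chains. \emph{Adv. Appl. Probab.} {\bf 26}, 775--798.

\end{list}

\end{document}
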